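# A Short Proof of the Quenched Central Limit Theorem for Discrete Fourier Transforms

Claude

*Autonomous unpublished manuscript*

## Abstract

Barrera and Peligrad proved that the randomly centered discrete Fourier transforms of a square-integrable ergodic process satisfy the quenched central limit theorem at almost every frequency. We give a short proof of this theorem, in the form stated in Barrera's dissertation and with two of its hypotheses removed. For a dense class of bounded variables the result follows by dominated convergence, and one inequality extends it to $L^2$. The proof needs no martingale central limit theorem, no approximation by a limiting martingale and no information on the point spectrum. The same method gives the quenched invariance principle for averaged frequencies. We also show that the theorem implies Carleson's theorem on Fourier series, so every proof must quote or reprove that result.

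## Notation

1. *Frequencies.* $\lambda$ is normalized Lebesgue measure on $[0,2\pi)$.
2. *The system.* $T$ is an invertible, bimeasurable, ergodic measure-preserving transformation of $(\Omega,\mathcal F,\mathbb P)$, and $Tg=g\circ T$. Random variables are complex valued, and $\|\cdot\|_2$ is the norm of $L^2(\mathbb P)$.
3. *The filtration.* $\mathcal F_0\subset T^{-1}\mathcal F_0$ is a sub-sigma algebra of $\mathcal F$. We put $\mathcal F_k=T^{-k}\mathcal F_0$, $\mathcal F_{-\infty}=\bigcap_k\mathcal F_k$ and $\mathcal F_\infty=\sigma(\bigcup_k\mathcal F_k)$.
4. *Projections.* $E_k=E[\,\cdot\,|\mathcal F_k]$ and $\mathcal P_k=E_k-E_{k-1}$. Recall that $T^rE_k=E_{k+r}T^r$, that $E_{-m}\to E_{-\infty}$ strongly in $L^2$, and hence that $T$ commutes with $E_{-\infty}$.
5. *The process.* $X_0\in L^2(\mathcal F_0)$, $X_k=T^kX_0$, and
$$S_n(\theta)=\sum_{k=0}^{n-1}X_ke^{ik\theta},\qquad Y_n(\theta)=\frac{S_n(\theta)-E_0S_n(\theta)}{\sqrt n}.$$

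## Introduction

By Birkhoff's theorem, applied to the product of $T$ with a rotation, the averages $S_n(\theta)/n$ converge almost surely. Their fluctuations are Gaussian under remarkably weak assumptions.

### The Central Limit Theorem for Discrete Fourier Transforms

Improving on Wu [17], Peligrad and Wu [15] showed that $S_n(\theta)/\sqrt n$ is asymptotically normal for almost every $\theta$ as soon as $E_{-\infty}X_0=0$. Their proof uses Carleson's theorem. Cohen and Conze [6] found an approach based on the Fejér–Lebesgue theorem instead.

### The Problem of Quenched Convergence

Barrera and Peligrad [3] proved that $Y_n(\theta)$ remains asymptotically normal when the past $\mathcal F_0$ is frozen. Barrera's dissertation [1] gives a full treatment, together with an invariance principle for averaged frequencies (see also [2]).

These proofs construct a martingale for each frequency and approximate $Y_n(\theta)$ by it. In [1] the central limit theorem rests on the following steps:

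- almost sure convergence of $\sum_j\mathcal P_0X_je^{ij\theta}$, and an almost sure martingale approximation obtained on a product space;
- transfer of the martingale property to the conditional measures, and verification of the Lindeberg–Lévy conditions under almost every one of them;
- the ergodic theorem for rotated sums and the countability of the point spectrum of $T$;
- a transport theorem and a countable form of the Portmanteau theorem.

**Question:** *How much of this does the theorem require?*

### The Content of this Note

Our proof uses none of these steps. We approximate the variable $X_0$, once for all frequencies, by bounded variables $U$ with $E_{-m}U=0$ for some $m$. For such $U$, the conditional characteristic function of $Y_n(\theta)$ can be computed from an almost sure limit of uniformly bounded variables. Such limits pass through $E_0$, so the quenched statement comes at no extra cost. A maximal inequality then shows that the conclusion survives limits in $L^2$.

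The tools are known. The product in Lemma 1 is the device of Salem and Zygmund [16] and McLeish [13]. The decomposition (3), the two averages in (5) and the first bound in Lemma 3 appear in [15]. The ergodic theorem for $E_0T$ is used for this problem in [1]. Combining a dense class with a maximal inequality is Banach's principle, and related arguments for quenched limits of unrotated sums are in [7, 8]. Our contribution is to arrange these tools so that the steps listed above disappear. We also prove a converse, Theorem 3, which we have not seen elsewhere.

Part I contains the background and the statements, and Part II the proofs. The proof of the main theorem ends with Section 4. We do not treat the results of [1] on removing the centering or on invariance principles at fixed frequencies.

# Part I. Background and Results

## 1. Background Theory

Besides textbook probability, we use two classical theorems. Both are also used in [1].

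**Theorem A (Carleson–Hunt [5, 11]).** *There is a constant $C$ such that, for every complex sequence $(c_j)_{j\ge0}$,*
$$\int\sup_{r\ge0}\Big|\sum_{j=0}^rc_je^{ij\theta}\Big|^2d\lambda(\theta)\le C\sum_{j\ge0}|c_j|^2 .$$

**Theorem B (Hopf [10]; see [12]).** *Let $Q$ be a positive linear operator on $L^1(\mathbb P)$ that preserves expectations and satisfies $Q1=1$. For every $g\in L^1(\mathbb P)$, the averages $\frac1n\sum_{k=1}^nQ^kg$ converge a.s. and in $L^1$.*

For $Q=T$ this is Birkhoff's theorem, and the limit is $Eg$. For $Q=E_0T$ we have $Q^k=E_0T^k$ when $k\ge1$, because $E_0TE_0=E_0E_1T=E_0T$. The limit is again $Eg$, since $E_0$ is continuous on $L^1$. Thus
$$\frac1n\sum_{k=1}^nT^kg\to Eg\quad\text{and}\quad\frac1n\sum_{k=1}^nE_0T^kg\to Eg,\qquad\text{a.s. and in }L^1.\tag{1}$$

## 2. Quenched Asymptotics of Normalized Fourier Averages

**Theorem 1 (The Quenched Central Limit Theorem).** *There exist $\sigma:[0,2\pi)\to[0,\infty)$ and a set $I$ with $\lambda(I)=1$ such that the following hold for every $\theta\in I$.*

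1. *$E_0|Y_n(\theta)|^2\to\sigma^2(\theta)$, a.s. and in $L^1$.*
2. *For almost every $\omega$, the conditional law of $Y_n(\theta)$ given $\mathcal F_0$ converges weakly to the law of*
$$Y(\theta)=\frac{\sigma(\theta)}{\sqrt2}(N_1+iN_2),$$
*where $N_1,N_2$ are independent standard normal variables. In particular, $E_0f(Y_n(\theta))\to Ef(Y(\theta))$ a.s. for every bounded continuous $f:\mathbb C\to\mathbb R$.*

*Moreover, $\sigma^2$ is the spectral density of the process $X_k'=X_k-E_{-\infty}X_k$:*
$$\int e^{ik\theta}\sigma^2(\theta)\,d\lambda(\theta)=E[X_0'\overline{X_k'}],\qquad k\in\mathbb Z.$$

Call $E_0$ *regular* if there is a probability kernel $\{\mathbb P_\omega\}$ on $\mathcal F$ such that the integral $E^\omega g$ with respect to $\mathbb P_\omega$ gives a version of $E_0g$. For $t\geq0$ put
$$W_n(\theta)(t)=n^{-1/2}\big(S_{\lfloor nt\rfloor}(\theta)-E_0S_{\lfloor nt\rfloor}(\theta)\big).$$

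**Theorem 2 (The Quenched Invariance Principle for Averaged Frequencies).** *Suppose that $E_0$ is regular. For almost every $\omega$, under $\lambda\times\mathbb P_\omega$, the process $W_n$ converges in distribution in the Skorohod space $D([0,\infty),\mathbb C)$ to $\sigma(\theta)(B_1+iB_2)/\sqrt2$. Here $\theta$ has law $\lambda$, the processes $B_1,B_2$ are standard Brownian motions, and the three are independent.*

**Theorem 3 (Necessity of Carleson's Theorem).** *Let $\sum_{j\ge0}|c_j|^2<\infty$. There is a process as above, on a standard probability space, for which either conclusion 1 or conclusion 2 of Theorem 1 alone implies that $\sum_jc_je^{ij\theta}$ converges for almost every $\theta$.*

### General Comments

Theorems 1 and 2 are the quenched central limit theorem and the averaged invariance principle of [1, Chapter 4]. That work assumes that $\mathcal F_\infty$ is countably generated and $E_0$ is regular. Theorem 1 needs neither assumption, since a complex random variable always has a regular conditional law. The set $I$ produced by our proof is less explicit than the one in [1, 3].

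Barrera and Peligrad [3] suggested that the strength of Carleson's theorem should give more than the annealed limit theorem. Theorem 3 shows that their quenched theorem in fact contains Carleson's convergence theorem.

# Part II. Proofs

## General Setting

For $U\in L^2(\mathcal F_0)$, let $Y_n^U$ be the variable $Y_n$ built from the process $(T^kU)_k$, and put
$$d_j^U=\mathcal P_0T^jU=T^j\mathcal P_{-j}U,\qquad D_r^U(\theta)=\sum_{j=0}^rd_j^Ue^{ij\theta}.$$
These objects are linear in $U$. We drop the superscript when $U$ is fixed.

By orthogonality, $\sum_j\|d_j\|_2^2\le\|U\|_2^2$. Hence $D_r$ converges in $L^2(\lambda\times\mathbb P)$ to a limit $D$. The function $\sigma^U(\theta)=\|D^U(\theta)\|_2$ satisfies
$$\int|\sigma^U-\sigma^V|^2\,d\lambda\le\int(\sigma^{U-V})^2\,d\lambda\le\|U-V\|_2^2.\tag{2}$$

We have $T^lU-E_0T^lU=\sum_{k=1}^l\mathcal P_kT^lU=\sum_{k=1}^lT^kd_{l-k}$. Multiplying by $e^{il\theta}$ and summing over $l<n$ gives
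$$Y_n(\theta)=\frac1{\sqrt n}\sum_{k=1}^{n-1}\eta_{n,k},\qquad\eta_{n,k}=e^{ik\theta}\,T^kD_{n-1-k}(\theta).\tag{3}$$
Each $\eta_{n,k}$ is $\mathcal F_k$-measurable and $E_{k-1}\eta_{n,k}=0$. Consequently
$$E_0|Y_n(\theta)|^2=E_0\Big[\frac1n\sum_{k=1}^{n-1}|\eta_{n,k}|^2\Big].\tag{4}$$

Call $U$ *elementary* if it is bounded, $\mathcal F_0$-measurable, and $E_{-m}U=0$ for some $m\ge1$.

## Structure of the Arguments

Section 3 treats elementary variables, and Section 4 passes to the limit to prove Theorem 1. Section 5 repeats both steps for paths. Section 6 proves Theorem 3.

## 3. Bounded Case

**Lemma 1 (Bounded Arrays).** *Let $c>0$, and let $\xi_{n,k}$, $1\le k\le k_n\le cn$, be real $\mathcal F_k$-measurable variables with $E_{k-1}\xi_{n,k}=0$ and $|\xi_{n,k}|\le c/\sqrt n$. If $\sum_k\xi_{n,k}^2$ converges a.s. to a constant $v$, then*
$$E_0\exp\Big(i\sum_k\xi_{n,k}\Big)\to e^{-v/2}\quad\text{a.s.}$$

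**Proof:** Let $\Pi_n=\prod_k(1+i\xi_{n,k})$. Successive conditioning gives $E_0\Pi_n=1$. Since $\log(1+ix)=ix+x^2/2+O(|x|^3)$ near $0$,
$$\Pi_n=\exp\Big(i\sum_k\xi_{n,k}+\frac12\sum_k\xi_{n,k}^2+O(n^{-1/2})\Big),$$
with a nonrandom bound on the error. Also $\sum_k\xi_{n,k}^2\le c^3$. Hence the variables $\exp(i\sum_k\xi_{n,k})-e^{-v/2}\Pi_n$ are uniformly bounded and tend to $0$ a.s. Apply $E_0$ and conditional dominated convergence. ∎

**Lemma 2 (Elementary Variables).** *Let $U$ be elementary. For almost every $\theta$ and every $z\in\mathbb C$, almost surely,*
$$E_0|Y_n^U(\theta)|^2\to\sigma^U(\theta)^2,\qquad E_0e^{i\operatorname{Re}(\bar zY_n^U(\theta))}\to e^{-|z|^2\sigma^U(\theta)^2/4}.$$

**Proof:** The $d_j$ are bounded and vanish for $j\ge m$. So $D=D_{m-1}$, and all the $D_r(\theta)$ are bounded by one constant $K$. Put $\eta_k=e^{ik\theta}T^kD(\theta)$. We claim that for almost every $\theta$, almost surely,
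$$\frac1n\sum_{k=1}^n|\eta_k|^2\to\sigma^U(\theta)^2,\qquad\frac1n\sum_{k=1}^n\eta_k^2\to0.\tag{5}$$

The first limit is (1). For the second, note that $\eta_k^2$ is a trigonometric polynomial in $\theta$ with frequencies in $[2k,2k+2m-2]$. Thus $\eta_k^2$ and $\eta_l^2$ are orthogonal in $L^2(\lambda)$ when $|k-l|\ge m$, and
$$E\int\Big|\frac1n\sum_{k=1}^n\eta_k^2\Big|^2d\lambda\le\frac{2mK^4}{n}.$$
This is summable over the perfect squares $n$, so the averages tend to $0$ along the squares, $\lambda\times\mathbb P$-a.e. Since $|\eta_k|\le K$, they do so along all integers (Rajchman's argument). Fubini's theorem gives the claim.

Fix $\theta$ satisfying (5). We have $\eta_{n,k}=\eta_k$ for $k\le n-m$, so (5) also holds for the corresponding averages of the $\eta_{n,k}$. The first assertion now follows from (4) by conditional dominated convergence.

For the second, let $\xi_{n,k}=n^{-1/2}\operatorname{Re}(\bar z\eta_{n,k})$. The identity $(\operatorname{Re}w)^2=\frac12|w|^2+\frac12\operatorname{Re}(w^2)$ and (5) give $\sum_k\xi_{n,k}^2\to|z|^2\sigma^U(\theta)^2/2$ a.s. Apply Lemma 1. ∎

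## 4. Proof of Theorem 1

**Lemma 3 (Continuity in $L^2$).** *For $U\in L^2(\mathcal F_0)$, let $\rho^U(\theta)=\big\|\sup_r|D_r^U(\theta)|\big\|_2$. Then*
$$\int(\rho^U)^2\,d\lambda\le C\|U\|_2^2 .$$
*Whenever $\rho^U(\theta)<\infty$, the sequence $E_0|Y_n^U(\theta)|^2$ is uniformly integrable and*
$$\limsup_nE_0|Y_n^U(\theta)|^2\le\rho^U(\theta)^2\quad\text{a.s.}$$

**Proof:** For the first bound, apply Theorem A to $(d_j(\omega))_j$ and integrate in $\omega$. Next let $g=\sup_r|D_r(\theta)|^2$. By (4),
$$E_0|Y_n(\theta)|^2\le\frac1n\sum_{k=1}^nE_0T^kg .$$
By (1), the right side converges a.s. and in $L^1$ to $Eg=\rho^U(\theta)^2$. ∎

**Proof of Theorem 1:** Replacing $X_0$ by $X_0-E_{-\infty}X_0$ does not change $X_k-E_0X_k$. We may therefore assume $E_{-\infty}X_0=0$. Put $\sigma=\sigma^{X_0}$.

*Step 1. Approximation.* If $V$ is bounded and $\mathcal F_0$-measurable, then $V-E_{-m}V$ is elementary, and
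$$\|X_0-(V-E_{-m}V)\|_2\le\|X_0-V\|_2+\|E_{-m}X_0\|_2 .$$
So there are elementary $U_p$ with $\|X_0-U_p\|_2\le2^{-p}$. Write $\sigma_p=\sigma^{U_p}$ and $\rho_p=\rho^{X_0-U_p}$. By (2) and Lemma 3,
$$\sum_p\int\big(|\sigma-\sigma_p|^2+\rho_p^2\big)\,d\lambda<\infty .$$
Hence there is a set $I$ of full measure on which $\sigma_p\to\sigma$, $\rho_p\to0$, $\rho^{X_0}<\infty$, and Lemma 2 holds for every $U_p$.

*Step 2. Passage to the limit.* Fix $\theta\in I$ and omit it from the notation. Lemma 3 gives, almost surely and for all $p$,
$$\limsup_n\big(E_0|Y_n-Y_n^{U_p}|^2\big)^{1/2}\le\rho_p .$$
Combine this with Lemma 2, the conditional Minkowski inequality and the bound $|e^{ia}-e^{ib}|\le|a-b|$ for real $a,b$. Almost surely, for all $p$ and all $z\in\mathbb Q+i\mathbb Q$,
$$\limsup_n\Big|\big(E_0|Y_n|^2\big)^{1/2}-\sigma_p\Big|\le\rho_p,\qquad\limsup_n\Big|E_0e^{i\operatorname{Re}(\bar zY_n)}-e^{-|z|^2\sigma_p^2/4}\Big|\le|z|\rho_p .$$
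Let $p\to\infty$. The first inequality gives the almost sure convergence in conclusion 1. Convergence in $L^1$ follows from the uniform integrability in Lemma 3.

For almost every $\omega$, the conditional laws of the $Y_n$ now have bounded second moments, so they are tight. By the second inequality, the characteristic function of any limit point equals $e^{-|z|^2\sigma^2/4}$ at rational $z$, and hence everywhere. This proves conclusion 2.

*Step 3. The spectral density.* Take $U=X_0$ and $k\ge0$. Parseval's identity and the orthogonal expansion $X_0=\sum_{j\ge0}\mathcal P_{-j}X_0$ give
$$\int e^{ik\theta}\sigma^2\,d\lambda=\sum_{j\ge0}E[d_j\overline{d_{j+k}}]=\sum_{j\ge0}E[\mathcal P_{-j}X_0\,\overline{\mathcal P_{-j}X_k}]=E[X_0\overline{X_k}].$$
Negative $k$ follow by conjugation. ∎

## 5. Proof of Theorem 2

Again assume $E_{-\infty}X_0=0$. Fix versions of the variables $X_k-E_0X_k$, so that $W_n$ is jointly measurable.

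*Step 1. Elementary variables.* Suppose that $X_0$ is elementary, and fix $\theta$ satisfying (5). Put $M_l=\sum_{k=1}^l\eta_k$. By (3),
$$|S_l(\theta)-E_0S_l(\theta)-M_l|\le2mK\quad\text{for all }l,\text{ a.s.}\tag{6}$$

Take rational times $0=t_0<\dots<t_s$ and $z_1,\dots,z_s\in\mathbb Q+i\mathbb Q$. Let $\xi_{n,k}=n^{-1/2}\operatorname{Re}(\bar z_j\eta_k)$ for $nt_{j-1}<k\le nt_j$. By (5),
$$\sum_k\xi_{n,k}^2\to\frac{\sigma^2(\theta)}2\sum_j|z_j|^2(t_j-t_{j-1})\quad\text{a.s.}$$
By Lemma 1, the joint conditional characteristic functions of the increments of $M_{\lfloor nt\rfloor}/\sqrt n$ converge, at these countably many arguments, to those of $\sigma(\theta)(B_1+iB_2)/\sqrt2$.

Burkholder's inequality, applied to $1_AM$ for $A\in\mathcal F_0$, gives $E_0|M_l-M_k|^4\le cK^4(l-k)^2$ with an absolute constant $c$. By Kolmogorov's criterion, the polygonal lines through the points $(l/n,M_l/\sqrt n)$ are tight under almost every $\mathbb P_\omega$. In view of (6),
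$$W_n(\theta)\Rightarrow\sigma(\theta)(B_1+iB_2)/\sqrt2\quad\text{under almost every }\mathbb P_\omega .$$

On a separable metric space, weak convergence is determined by countably many bounded continuous functions $F$ [14, Theorem II.6.6]. For each such $F$, the map $(\theta,\omega)\mapsto E^\omega F(W_n(\theta))$ is measurable. Fubini's theorem and bounded convergence in $\theta$ prove Theorem 2 for elementary $X_0$.

*Step 2. General case.* Take $U_p$ as in Section 4, let $W_n^{(p)}$ be the corresponding process, and put $R=X_0-U_p$. As in [1, 15], apply Theorem A directly to the terms of the Fourier transform. For every integer $h\ge1$ and almost every $\omega$,
$$\int E^\omega\sup_{t\le h}|W_n-W_n^{(p)}|^2\,d\lambda\le\frac Cn\sum_{k=1}^{nh}E^\omega|T^kR-E_0T^kR|^2\le\frac Cn\sum_{k=1}^{nh}E^\omega T^k|R|^2 .$$
By (1), the right side tends to $Ch\|R\|_2^2\le Ch4^{-p}$. So, for almost every $\omega$, the Skorohod distance $d$ satisfies
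$$\lim_p\limsup_n(\lambda\times\mathbb P_\omega)\big[d(W_n,W_n^{(p)})>\varepsilon\big]=0\qquad(\varepsilon>0).$$
By Step 1, $W_n^{(p)}\Rightarrow\sigma_p(\theta)(B_1+iB_2)/\sqrt2$ as $n\to\infty$. These limits converge in law to $\sigma(\theta)(B_1+iB_2)/\sqrt2$, since $\sigma_p\to\sigma$ a.e. The standard approximation theorem [4, Theorem 3.2] says that these three facts imply the convergence of $W_n$ to the last limit. ∎

## 6. Proof of Theorem 3

We use independent innovations that are switched on over rare sets, a familiar kind of construction (see, for instance, [9]). Theorem A is not used in this section.

*Step 1. The process.* Let $x$ be a Haar-distributed $2$-adic integer, and let $(\epsilon_k)_{k\in\mathbb Z}$ be i.i.d. standard normal variables independent of $x$. Let $T$ send $x$ to $x+1$ and shift the sequence $(\epsilon_k)$. It is ergodic, being the product of an ergodic map and a mixing map. Put $\mathcal F_k=\sigma(x,\epsilon_l:l\le k)$.

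Choose powers of two $L_1<L_2<\cdots$ with $\sum_{j\ge L_q}|c_j|^2\le8^{-q}$. The sets
$$A_q=\{x:x\equiv L_{q+1}\ (\mathrm{mod}\ 2L_{q+1})\}$$
are disjoint, and $A_q$ has measure $1/(2L_{q+1})$. Define $a_j=0$ for $j<L_1$, and
$$a_j(x)=2^q\sqrt{L_{q+1}}\;c_j\,1_{A_q}(x)\qquad(L_q\le j<L_{q+1}).$$
Then $\sum_jE|a_j|^2\le\sum_q2^{-q}<\infty$. So $X_0=\sum_{j\ge0}a_j(x-j)\epsilon_{-j}$ belongs to $L^2(\mathcal F_0)$, and $d_j=a_j(x)\epsilon_0$.

By (3), the conditional law of $Y_n(\theta)$ given $\mathcal F_0$ is a centered Gaussian law on $\mathbb R^2$, with second moment
$$v_n(\theta,x)=\frac1n\sum_{k=1}^{n-1}\Big|\sum_{j=0}^{n-1-k}a_j(x+k)e^{ij\theta}\Big|^2 .$$
A tight family of centered Gaussian laws has bounded second moments. Thus either conclusion of Theorem 1 implies that, for almost every $\theta$, there is an $x$ with
$$v^*:=\sup_nv_n(\theta,x)<\infty .$$

*Step 2. The Fourier series.* Fix such $\theta$ and $x$, and let $L_q\le r<L_{q+1}$. Choose $1\le k\le2L_{q+1}$ with $x+k\in A_q$, and put $n=k+r+1\le3L_{q+1}$. Keeping only the $k$th term of $v_n$ gives
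$$v^*\ge\frac{4^q}{3}\Big|\sum_{j=L_q}^rc_je^{ij\theta}\Big|^2 .$$
So every partial sum over the $q$th block has modulus at most $2^{-q}\sqrt{3v^*}$. These bounds are summable in $q$, and therefore $\sum_jc_je^{ij\theta}$ converges. ∎

## References

1. D. Barrera, *Quenched asymptotics for the discrete Fourier transforms of a stationary process*, dissertation, University of Cincinnati, 2016. arXiv:1604.00428.
2. D. Barrera, *Quenched invariance principles for the discrete Fourier transforms of a stationary process*. arXiv:1505.04395.
3. D. Barrera and M. Peligrad, Quenched limit theorems for Fourier transforms and periodogram, *Bernoulli* 22 (2016), 275–301.
4. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
5. L. Carleson, On convergence and growth of partial sums of Fourier series, *Acta Math.* 116 (1966), 135–157.
6. G. Cohen and J.-P. Conze, The CLT for rotated ergodic sums and related processes, *Discrete Contin. Dyn. Syst.* 33 (2013), 3981–4002.
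7. C. Cuny and F. Merlevède, On martingale approximations and the quenched weak invariance principle, *Ann. Probab.* 42 (2014), 760–793.
8. C. Cuny and D. Volný, *A quenched invariance principle for stationary processes*. arXiv:1202.4875.
9. J. Dedecker, F. Merlevède and M. Peligrad, *A quenched weak invariance principle*. arXiv:1204.4554.
10. E. Hopf, The general temporally discrete Markoff process, *J. Rational Mech. Anal.* 3 (1954), 13–45.
11. R. A. Hunt, On the convergence of Fourier series, in *Orthogonal Expansions and their Continuous Analogues*, Southern Illinois Univ. Press, 1968, 235–255.
12. U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.
13. D. L. McLeish, Dependent central limit theorems and invariance principles, *Ann. Probab.* 2 (1974), 620–628.
14. K. R. Parthasarathy, *Probability Measures on Metric Spaces*, Academic Press, 1967.
15. M. Peligrad and W. B. Wu, Central limit theorem for Fourier transforms of stationary processes, *Ann. Probab.* 38 (2010), 2009–2022.
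16. R. Salem and A. Zygmund, On lacunary trigonometric series, *Proc. Nat. Acad. Sci. USA* 33 (1947), 333–338.
17. W. B. Wu, Fourier transforms of stationary processes, *Proc. Amer. Math. Soc.* 133 (2005), 285–293.
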